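\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Volume growth determines fire containment]{Volume growth determines fire containment on every vertex-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with growth function $v$. We prove that the number of firefighters needed in round $n$ to contain every finite fire is $v(n)/n^2$, up to constant rescalings of time and of the budget. No assumption is made on $v$. For Cayley graphs this was known in polynomial and in exponential growth. For the first Grigorchuk group the threshold is $\exp(n^{0.7674\ldots+o(1)})$, which answers a question of Amir, Baldasso and Kozma in the negative. We also show that, in subexponential growth, firefighters below the threshold save little more than the vertices they protect. Consequently fire retainment has the same critical exponent as containment, and no group of intermediate growth has polynomial retainment.
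\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive graph, for example a Cayley graph. Fix a vertex $o$, write $|x|=d(o,x)$, let $B_n$ be the ball of radius $n$ about $o$, and put $v(n)=|B_n|$. The function $v$ is strictly increasing and satisfies $v(m+n)\le v(m)v(n)$. Put
\[
 b=\lim_{n\to\infty}v(n)^{1/n}=\inf_{n\ge1}v(n)^{1/n},
 \qquad
 \alpha=\liminf_{n\to\infty}\frac{\log\log v(n)}{\log n}\in[0,1].
\]
The growth is \emph{subexponential} if $b=1$. Note that $\alpha<1$ implies $b=1$.

Hartnell's firefighter game is played with a \emph{budget} $f\colon\{1,2,\dots\}\to\{0,1,\dots\}$. We always write
\[
 F(n)=f(1)+\dots+f(n).
\]
Initially a finite set $K_0$ is burning and the protected set $W_0$ is empty. In round $t\ge1$ the player forms $W_t$ by adding to $W_{t-1}$ at most $f(t)$ vertices outside $K_{t-1}$. Then $K_t$ is formed by adding to $K_{t-1}$ all its neighbours outside $W_t$. Let $U$ be the set of vertices that never burn.

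The graph has \emph{$f$-containment} if for every finite $K_0$ the player can ensure that only finitely many vertices burn. It has \emph{$f$-retainment} \cite{MP} if for every finite $K_0$ the player can ensure that $U$ has growth equivalent to that of $G$. This means that, for some positive integer $Q$,
\begin{equation}\label{eq:retain}
 v(k)\le Q\,|U\cap B_{Qk}|\qquad\text{for all large }k.
\end{equation}
Containment implies retainment, so a lower bound for retainment is the stronger statement.

\subsection{Previous results}
The lower bounds listed here are the best we know of. They concern Cayley graphs.

\emph{Polynomial growth.} If $v(n)=O(n^d)$ with $d\ge2$, a budget $Cn^{d-2}$ gives containment. This is due to Develin and Hartke \cite{DH} for $\mathbb Z^d$ and to Dyer, Mart\'inez-Pedroza and Thorne \cite{DMT} in general. The main theorem of Amir, Baldasso and Kozma \cite{ABK} is the converse: if $v(n)\ge cn^d$, no budget $o(n^{d-2})$ gives containment.

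\emph{Exponential growth.} Lehner \cite{L} proved that budgets of order $\lambda^n$ give containment if $\lambda>b$ and do not if $\lambda<b$.

\emph{Intermediate growth.} It is shown in \cite{ABK} that growth at least $\exp(cn^\gamma)$ rules out containment with budget $\exp(n^\beta)$ for $\beta<\gamma/(1+\gamma)$. For Grigorchuk groups that paper reaches the exponent $1/2$. It asks whether Grigorchuk's group has containment with budget $O(\exp(n^{1/2}))$, or with budget $O(\exp(n^{1/2+\varepsilon}))$ for every $\varepsilon>0$. Amir and Yang \cite{AY} obtained the first tight exponents in this regime. For a family of permutational wreath products they showed that the critical $\beta$ is the growth exponent, by constructing large spherically symmetric subtrees. The fact about subperiodic trees on which Lehner's proof rests fails in intermediate growth \cite{T}.

\emph{Retainment.} Amir, Baldasso, Gerasimova and Kozma \cite{ABGK} proved that in polynomial growth of degree $d$ no budget $o(n^{d-2})$ gives retainment. They also showed that in exponential growth retainment is not determined by growth. We know of no polynomial lower bound for retainment that covers groups of intermediate growth.

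\subsection{New results}
Our main theorem holds for every growth function, with universal constants.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph.
\begin{enumerate}
\item[(a)] If $F(4n)\le \dfrac{v(n)}{8n}$ for all large $n$, then $G$ does not have $f$-containment.
\item[(b)] If $F(n)\ge \dfrac{2v(2n)}{n}$ for infinitely many $n$, then $G$ has $f$-containment.
\end{enumerate}
\end{theorem}

Part (a) is the new statement. Part (b) is the familiar strategy of protecting a sphere \cite{DH,DMT}, and shows that (a) is sharp up to the constants. The case $v(n)\ge cn^d$, $f(n)=o(n^{d-2})$ of (a) contains the main theorem of \cite{ABK}.

The second theorem bounds the number of vertices that can be saved. Assume $b=1$, fix $\varepsilon>0$, and for $n\ge2$ put
\begin{equation}\label{eq:T}
 T(n)=\begin{cases}
 C_\alpha n,\quad\text{where } C_\alpha=10\cdot2^{\lfloor 2/(1-\alpha)\rfloor+1}, &\text{if }\alpha<1,\\[2pt]
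 \lceil n(\log n)^{1+\varepsilon}\rceil &\text{if }\alpha=1.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:saved}
Suppose that $G$ has subexponential growth and that $T(n)F(T(n))\le v(n)$ for all large $n$. Then there is an $r$ such that, for infinitely many $n$, every strategy against the initial fire $K_0=B_r$ has
\[
 |B_{2n}\setminus K_{T(n)}|\le T(n)\,F(T(n)).
\]
\end{theorem}

For a positive integer $C$ write $f_C(n)=Cf(Cn)$. Containment and retainment are quasi-isometry invariants up to such rescalings \cite{DMT,MP}. At this level of precision, the containment problem has a complete solution.

\begin{corollary}\label{cor:class}
For every $G$ and every nondecreasing budget $f$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has $f_C$-containment for some $C$.
\item[(ii)] For some $E$, we have $f_E(n)\ge v(n)/n^2$ for infinitely many $n$.
\end{enumerate}
If $\alpha<1$, they are also equivalent to:
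\begin{enumerate}
\item[(iii)] $G$ has $f_C$-retainment for some $C$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:exp}
Suppose that $G$ has subexponential growth.
\begin{enumerate}
\item[(a)] Let $f(n)=\lfloor\exp(n^\beta)\rfloor$. If $\beta>\alpha$, then $G$ has $f$-containment. If $0<\beta<\alpha$, then $G$ does not even have $f$-retainment.
\item[(b)] If $\log v(n)/\log n\to\infty$, then no polynomially bounded budget gives retainment.
\end{enumerate}
\end{corollary}

The hypothesis of (b) holds for every group of intermediate growth. Indeed, by Gromov's theorem in the form of \cite{vdDW}, a finitely generated group with $\liminf v(n)/n^d<\infty$ for some $d$ is virtually nilpotent.

For the first Grigorchuk group, Erschler and Zheng \cite{EZ} proved that $\log\log v(n)/\log n$ converges to $\alpha_0=\log2/\log\xi\approx0.7674$, where $\xi$ is the positive root of $X^3-X^2-2X-4$. By Corollary~\ref{cor:exp}, \emph{the critical exponent of this group is $\alpha_0$, both for containment and for retainment}. So both parts of the question in \cite{ABK} have a negative answer.

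Theorem~\ref{thm:main} gives more than the exponent. For instance, suppose that $\log v(n)=\Theta(n^\gamma)$ with $0<\gamma<1$, as happens for groups constructed in \cite{BE}. Then the budget $\lfloor\exp(cn^\gamma)\rfloor$ gives containment for large $c$ and does not for small $c>0$.

\subsection{Method}
The proof in \cite{ABK} applies an isoperimetric inequality to the fire in each round. This shows that a fire of size about $v(n)$ doubles in $O(n)$ rounds. We instead count the geodesics that the protected set can block during $2n$ consecutive rounds. This shows that a fire of size $v(n)/2$ grows to size $v(2n)/2$, however large $v(2n)/v(n)$ is. The count is the classical averaging argument behind the isoperimetric inequalities of Babai and Szegedy \cite{BS} and of Coulhon and Saloff-Coste \cite{CSC}.

For retainment we follow \cite{ABGK} in playing a large burning set against a large saved set inside a ball. The argument there uses volume doubling. We replace doubling by the fact that $\log v$ must be sufficiently concave at infinitely many scales.

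\section{Spreading around an obstacle}

In this section $b=1$ and $W$ is a finite set of vertices. For a set $A$ disjoint from $W$, let $N_\ell(A)$ be the set of vertices joined to $A$ by a path of length at most $\ell$ that avoids $W$.

\begin{lemma}\label{lem:count}
Let $\ell\ge1$. Call an ordered pair $(x,z)$ \emph{blocked} if $x\notin W$, $d(x,z)\le\ell$, and every geodesic from $x$ to $z$ meets $W$. There are at most $\ell\,v(\ell)\,|W|$ blocked pairs.
\end{lemma}

\begin{proof}
For $w\ne x$, let $p(x,z;w)$ be the proportion of geodesics from $x$ to $z$ that contain $w$. Put $p(x,z;x)=0$. Then $\sum_w p(x,z;w)=d(x,z)$. The sum
\[
 c=\sum_{(x,z):\ d(x,z)\le\ell}p(x,z;w)
\]
is finite, because only pairs within distance $\ell$ of $w$ contribute. By transitivity it does not depend on $w$. Sum over $w\in B_N$. Only pairs with $x\in B_{N+\ell}$ contribute, and each contributes at most $\ell$, so
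\[
 c\,v(N)\le \ell\,v(\ell)\,v(N+\ell).
\]
Since $b=1$, we have $\inf_N v(N+\ell)/v(N)=1$. Hence $c\le\ell v(\ell)$. Every blocked pair has $\sum_{w\in W}p(x,z;w)\ge1$, so there are at most $c|W|$ of them.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $A$ be a finite nonempty set disjoint from $W$, and let $\ell\ge1$.
\begin{enumerate}
\item[(i)] If $|A|\ge2\ell|W|$, then $|N_\ell(A)|\ge v(\ell)/2$.
\item[(ii)] If $A\subseteq B_a$ and $\ell\ge R+a$, then $|B_R\setminus N_\ell(A)|\le \ell\,v(\ell)\,|W|/|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $|A|v(\ell)$ pairs $(x,z)$ with $x\in A$ and $d(x,z)\le\ell$. By Lemma~\ref{lem:count}, at least half of them are not blocked. These all lie in $A\times N_\ell(A)$.

(ii) Every pair in $A\times(B_R\setminus N_\ell(A))$ is blocked. Apply Lemma~\ref{lem:count}.
\end{proof}

To use this in the game, fix a time $\tau$ and take $W=W_\tau$. This set is disjoint from every $K_t$, and a path that avoids it is unprotected in all rounds up to $\tau$. Therefore
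\begin{equation}\label{eq:fire}
 N_\ell(K_t)\subseteq K_\tau\qquad\text{if } W=W_\tau\text{ and }t+\ell\le\tau.
\end{equation}

\section{Containment: proof of Theorem \ref{thm:main}}

For an integer $r\ge1$ let $\mathcal D_r=\{r,2r,4r,8r,\dots\}$.

\begin{proposition}\label{prop:grow}
Suppose that $b=1$ and that $F(4n)\le v(n)/(8n)$ for all $n\ge r$. If $K_0=B_r$, then under every strategy
\[
 |K_{2n-2r}|\ge v(n)/2\qquad\text{for all }n\in\mathcal D_r.
\]
\end{proposition}

\begin{proof}
The claim holds for $n=r$. Assume it for $n$, and take $A=K_{2n-2r}$, $\ell=2n$ and $W=W_{4n-2r}$. Then
\[
 2\ell|W|\le4nF(4n)\le v(n)/2\le|A|.
\]
By \eqref{eq:fire} and Lemma~\ref{lem:spread}(i), $|K_{4n-2r}|\ge|N_{2n}(A)|\ge v(2n)/2$. This is the claim for $2n$.
\end{proof}

Lemma~\ref{lem:count} used $b=1$, so we treat exponential growth separately. The next proposition extends Lehner's lower bound to all vertex-transitive graphs. Its proof is a direct form of Furstenberg's argument on subperiodic trees \cite{F}, which underlies \cite{L}.

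\begin{proposition}\label{prop:exp}
If $b>1$ and $\sum_t f(t)b^{-t}<\infty$, then $G$ does not have $f$-containment.
\end{proposition}

\begin{proof}
Choose $r$ with $\sum_t f(t)b^{-t}<b^r$. Suppose that some strategy against $K_0=B_r$ makes $K=\bigcup_tK_t$ finite. Let $P$ be the set of neighbours $w$ of $K$ such that $|w|>r$ and $w\in W_{|w|-r}$. This set is finite. If $w\in P$ became protected in round $t$, then $|w|\ge r+t$. Hence
\begin{equation}\label{eq:P}
 \sum_{w\in P}b^{-|w|}\le b^{-r}\sum_t f(t)b^{-t}<1.
\end{equation}

Let $z\notin K$ and take a geodesic $o=x_0,x_1,\dots,x_{|z|}=z$. Let $i>r$ be least with $x_i\notin K_{i-r}$. Then $x_{i-1}\in K_{i-1-r}$, so $x_i\in W_{i-r}$, and thus $x_i\in P$. So every $z\notin K$ is at distance $|z|-|w|$ from some $w\in P$. With the convention $v(j)=0$ for $j<0$, this gives
\[
 v(n)\le|K|+\sum_{w\in P}v(n-|w|)\qquad(n\ge0).
\]
For $0<q<1/b$, the series $V(q)=\sum_{n\ge0}v(n)q^n$ converges, and
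\[
 V(q)\le\frac{|K|}{1-q}+V(q)\sum_{w\in P}q^{|w|}.
\]
Since $v(n)\ge b^n$, we have $V(q)\to\infty$ as $q\uparrow1/b<1$. Dividing by $V(q)$ and passing to the limit gives $\sum_{w\in P}b^{-|w|}\ge1$. This contradicts \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) If $b=1$, Proposition~\ref{prop:grow} shows that the fire $B_r$ cannot be contained when $r$ is large. If $b>1$, then for large $t$ we have $f(t)\le F(4\lceil t/4\rceil)\le v(\lceil t/4\rceil)=b^{t/4+o(t)}$, so Proposition~\ref{prop:exp} applies.

(b) Let $K_0\subseteq B_r$ with $r\ge1$, and choose $n\ge2r$ with $F(n)\ge2v(2n)/n$. There are at least $n/2$ spheres about $o$ with radius in $(n+r,2n]$. One of them has at most $2v(2n)/n\le F(n)$ vertices. Since $K_n\subseteq B_{n+r}$, the player can protect this whole sphere in the first $n$ rounds, which contains the fire.
\end{proof}

\section{The saved set: proof of Theorem \ref{thm:saved}}

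In this section $b=1$. We first give a condition under which a small obstacle cannot separate two large subsets of a ball.

\begin{lemma}\label{lem:connect}
Let $W$ be finite, let $a,R\ge0$ and $m\ge1$ be integers, and put $s=R+m+a$. Suppose that
\[
 4s\,|W|\,v(s)<v(R)\,v(m).
\]
Then any two nonempty sets $A,Y\subseteq B_a\setminus W$ with $|A|,|Y|\ge2m|W|$ are joined by a path of length at most $2(m+s)$ that avoids $W$.
\end{lemma}

\begin{proof}
The set $A'=N_m(A)$ lies in $B_{a+m}\setminus W$, and $|A'|\ge v(m)/2$ by Lemma~\ref{lem:spread}(i). Since $N_s(A')=N_{m+s}(A)$, Lemma~\ref{lem:spread}(ii) gives
\[
 |B_R\setminus N_{m+s}(A)|\le\frac{2s\,v(s)\,|W|}{v(m)}<\frac{v(R)}2.
\]
The same holds for $Y$. Hence $N_{m+s}(A)$ and $N_{m+s}(Y)$ intersect.
\end{proof}

Next we find scales at which this lemma can be used. Recall $T(n)$ from \eqref{eq:T}.

\begin{lemma}\label{lem:scales}
Let $r\ge1$. For infinitely many $n\in\mathcal D_r$ there are integers $m\ge1$ and $R\ge0$ such that $s=R+m+2n$ satisfies
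\begin{equation}\label{eq:scales}
 5s\le T(n)\qquad\text{and}\qquad v(n)\,v(s)\le v(R)\,v(m).
\end{equation}
\end{lemma}

\begin{proof}
Write $L=\log v$.

\emph{Case $\alpha<1$.} Let $j=\lfloor2/(1-\alpha)\rfloor+1\ge3$ and $M=2^j$. Then $T(n)=10Mn$ and $\alpha<1-2/j$. Put $\Delta(n)=L(2n)-L(n)>0$. We claim that
\begin{equation}\label{eq:good1}
 \Delta(Mn)\le(M/4)\,\Delta(n)
\end{equation}
for infinitely many $n\in\mathcal D_r$. Otherwise there is $n_0\in\mathcal D_r$ such that
\[
 L(2M^in_0)\ge\Delta(M^in_0)\ge(M/4)^i\Delta(n_0)\qquad\text{for all }i\ge0.
\]
Since $L$ is increasing, this gives $\alpha\ge\log(M/4)/\log M=1-2/j$, a contradiction.

Let $n$ satisfy \eqref{eq:good1}. Split $[Mn,2Mn]$ into $M/4$ intervals of length $4n$. One of them, say $[R,R+4n]$, has $L(R+4n)-L(R)\le\Delta(n)$. Take $m=2n$. Then $s=R+4n\le2Mn$ and $v(s)/v(R)\le v(m)/v(n)$, which proves \eqref{eq:scales}.

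\emph{Case $\alpha=1$.} Put $n_k=2^kr$ and $\lambda_k=L(n_k)/n_k>0$. Then $\lambda_k\to0$ because $b=1$, and $\lambda_k\ge2^{-o(k)}$ because $\alpha=1$. Let $p=1+\varepsilon/2$ and $J_k=\lceil p\log_2k\rceil$. We claim that
\begin{equation}\label{eq:good2}
 2L(n_k)-L(2n_k)\ge3L(n_{k-J_k})
\end{equation}
for infinitely many $k$. Suppose not. Dividing by $2n_k$, we get
\begin{equation}\label{eq:bad}
 \lambda_k-\lambda_{k+1}<\tfrac32\,2^{-J_k}\lambda_{k-J_k}\qquad\text{for all large }k.
\end{equation}
Choose $\theta\in(1/2,1)$ with $p\log_2(2\theta)>1$, and put $\eta_k=\frac32(2\theta)^{-J_k}$. Then $\sum_k\eta_k<\infty$.

Call $k$ a \emph{record} if $\theta^{-k}\lambda_k\ge\theta^{-i}\lambda_i$ for all $0\le i\le k$. There are infinitely many records, because $\theta^{-k}\lambda_k\to\infty$. If $k$ is a large record, then $\lambda_{k-J_k}\le\theta^{-J_k}\lambda_k$, and \eqref{eq:bad} gives
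\[
 \lambda_{k+1}>(1-\eta_k)\lambda_k\ge\theta\lambda_k.
\]
So $k+1$ is also a record. By induction, $\lambda_{k+1}>(1-\eta_k)\lambda_k$ for all large $k$. As $\sum_k\eta_k<\infty$, this contradicts $\lambda_k\to0$. The claim follows.

Let $k$ be large and satisfy \eqref{eq:good2}. Take $n=n_{k-J_k}$ and $R=m=n_k$, so that $s=2m+2n$. By submultiplicativity and \eqref{eq:good2},
\[
 v(n)v(s)\le v(n)^3v(2m)\le v(m)^2=v(R)v(m).
\]
Also $5s\le20\cdot2^{J_k}n\le40k^pn$. Since $\log n=(1+o(1))k\log2$ and $p<1+\varepsilon$, this is at most $T(n)$ for large $k$. Finally $n\to\infty$ as $k\to\infty$, so we obtain infinitely many values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saved}]
Choose $r\ge2$ such that $T(n)\ge8n$ and $T(n)F(T(n))\le v(n)$ for all $n\ge r$. Then $8nF(4n)\le v(n)$ for $n\ge r$, so Proposition~\ref{prop:grow} applies to $K_0=B_r$. Let $n,m,R,s$ be as in Lemma~\ref{lem:scales}, and write $T=T(n)$. Fix any strategy and put
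\[
 W=W_T,\qquad A=K_{2n-2r},\qquad Y=B_{2n}\setminus(K_T\cup W).
\]
Both $A$ and $Y$ lie in $B_{2n}\setminus W$, and $|A|\ge v(n)/2$. By \eqref{eq:scales} we have $5s|W|\le TF(T)\le v(n)$. Consequently
\[
 2m|W|\le|A|\qquad\text{and}\qquad 4s|W|v(s)<v(n)v(s)\le v(R)v(m).
\]

Suppose that $|Y|>2m|W|$. By Lemma~\ref{lem:connect} with $a=2n$, the set $Y$ meets $N_{2(m+s)}(A)$. But $(2n-2r)+2(m+s)\le4s\le T$, so \eqref{eq:fire} gives $N_{2(m+s)}(A)\subseteq K_T$. This contradicts the definition of $Y$. Therefore
\[
 |B_{2n}\setminus K_T|\le|Y|+|W|\le(2m+1)|W|\le TF(T).\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Write $F_C(n)=f_C(1)+\dots+f_C(n)$.

Assume (ii) and put $C=36E$. Let $N\ge2$ satisfy $Ef(EN)\ge v(N)/N^2$, and put $n=\lfloor N/2\rfloor$, so that $2n\le N\le3n$. There are at least $n/2$ integers $t\in[n/2,n]$, and each has $Ct\ge EN$. Hence
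\[
 F_C(n)\ge\frac n2\cdot36E\,f(EN)\ge\frac{18n\,v(N)}{N^2}\ge\frac{2v(2n)}n.
\]
This holds for infinitely many $n$. Theorem~\ref{thm:main}(b) gives (i), and hence also (iii).

Now assume that (ii) fails. For any positive integers $C$ and $D$, taking $E=CD^2$ gives
\begin{equation}\label{eq:small}
 Dn\,F_C(Dn)\le CD^2n^2f(CDn)\le n^2f_E(n)<v(n)\qquad\text{for all large }n.
\end{equation}
With $D=8$, Theorem~\ref{thm:main}(a) shows that (i) fails.

Suppose in addition that $\alpha<1$. By \eqref{eq:small} with $D=C_\alpha$, Theorem~\ref{thm:saved} applies to the budget $f_C$. So there is an initial fire against which every strategy has $|U\cap B_n|\le C_\alpha nF_C(C_\alpha n)$ for infinitely many $n$. Suppose that \eqref{eq:retain} holds. For such a large $n$ put $k=\lfloor n/Q\rfloor$, so that $Qk\le n\le2Qk$. With $D=2C_\alpha Q^2$ we get
\[
 v(k)\le Q\,|U\cap B_n|\le Dk\,F_C(Dk),
\]
contradicting \eqref{eq:small}. So (iii) fails.
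\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Let $\beta>\alpha$ and choose $\gamma\in(\alpha,\beta)$. There are infinitely many $N$ with $v(N)\le\exp(N^\gamma)$. For large such $N$, the integer $n=\lfloor N/2\rfloor$ satisfies $2v(2n)/n\le f(n)\le F(n)$. Theorem~\ref{thm:main}(b) gives containment.

For the lower bounds, note that $T(n)=n^{1+o(1)}$, and that \eqref{eq:retain} implies
\begin{equation}\label{eq:Ularge}
 |U\cap B_n|\ge v(\lfloor n/Q\rfloor)/Q\qquad\text{for all large }n.
\end{equation}
If $0<\beta<\alpha$, then $T(n)F(T(n))\le\exp(n^{\beta+o(1)})$, whereas $v(n)\ge\exp(n^{\alpha-o(1)})$. So Theorem~\ref{thm:saved} applies. For a suitable initial fire, every strategy has $|U\cap B_n|\le\exp(n^{\beta+o(1)})$ along an infinite sequence of $n$. This is incompatible with \eqref{eq:Ularge}, which proves (a).

In (b), $T(n)F(T(n))$ is polynomially bounded, so Theorem~\ref{thm:saved} applies again. It bounds $|U\cap B_n|$ by a fixed polynomial for infinitely many $n$. This is incompatible with \eqref{eq:Ularge}, whose right side eventually exceeds every polynomial.
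\end{proof}

\subsection*{What remains open}
We do not determine the best rescaling of time in Theorem~\ref{thm:main}. In particular, we do not know whether a budget $v(\lfloor cn\rfloor)$ with $c<1$ can give containment on a group of intermediate growth. For retainment, Theorem~\ref{thm:saved} loses a factor $(\log n)^{1+\varepsilon}$ in time when $b=1$ and $\alpha=1$. We do not know whether (iii) is equivalent to (i) in Corollary~\ref{cor:class} in that case.

\end{document}
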